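\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\MM}{\mathcal{M}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title[The rational homology of matricially stable groups]{The rational homology of matricially stable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dadarlat proved that a matricially stable MF-group with a $\gamma$-element has no rational homology in positive even degrees. We show that this is the only restriction: a sequence of Betti numbers is realized by such a group if and only if it vanishes in the even degrees. For every odd $d\geq 3$ we construct a finitely generated, residually finite, amenable, matricially stable group with the rational homology of the $d$-sphere. We also show that, for MF-groups with a $\gamma$-element, rational homology in any degree $k\geq2$, even or odd, obstructs the stability of paths of approximate representations.
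\end{abstract}
\maketitle

\section{Introduction}

Voiculescu \cite{Voi} and Kazhdan \cite{Kaz} discovered that an approximate representation of a discrete group can be far from every true representation for topological reasons. In their examples the obstruction comes from second cohomology. This paper determines which degrees of rational cohomology give an obstruction.

Groups are countable and discrete, representations are unitary, and $\|\cdot\|$ is the operator norm. An \emph{asymptotic homomorphism} of $G$ is a sequence of unital maps $\varphi_n:G\to U(k_n)$ such that $\|\varphi_n(st)-\varphi_n(s)\varphi_n(t)\|\to0$ for all $s,t\in G$. The group is \emph{MF} if some asymptotic homomorphism has $\limsup_n\|\varphi_n(s)-1\|>0$ for all $s\neq1$. It is \emph{matricially stable} if for every asymptotic homomorphism there are representations $\pi_n:G\to U(k_n)$ with $\|\varphi_n(s)-\pi_n(s)\|\to0$ for all $s\in G$.

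Dadarlat \cite[Thm.~1.1]{Dad} proved that an MF-group $G$ which admits a $\gamma$-element is not matricially stable if $H^k(G,\Q)\neq0$ for some even $k>0$. Further results in degree two are due to Glebe \cite{Gle} and to Dadarlat and Glebe \cite{DG}.

It is natural to expect the same conclusion for every $k\geq2$. The commutative analogue is true: by a theorem of Enders and Shulman \cite{ES}, if $X$ is a finite dimensional compact metric space, then $C(X)$ is matricially stable only if $\dim X\leq2$ and $H^2(X,\Q)=0$. Eilers, Shulman and S{\o}rensen \cite{ESS} showed that no crystallographic group of dimension at least three is matricially stable, even if it has the rational cohomology of an odd sphere. Odd degrees also account for the exceptional cases in the theorem of Bader, Lubotzky, Sauer and Weinberger \cite{BLSW} on the instability of cocompact lattices.

We show that this expectation fails in every odd degree. This turns Dadarlat's necessary condition into a characterization.

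\begin{theorem}\label{thm:1}
Let $(b_k)_{k\geq1}$ be a sequence in $\{0,1,2,\dots,\infty\}$. The following assertions are equivalent.
\begin{itemize}
\item[(i)] There is a matricially stable MF-group $G$ which admits a $\gamma$-element and has $\dim H_k(G,\Q)=b_k$ for all $k\geq1$.
\item[(ii)] $b_k=0$ for all even $k$.
\end{itemize}
In this case $G$ can be chosen residually finite and with Haagerup's property, and also finitely generated if $\sum_kb_k<\infty$.
\end{theorem}

The implication (i)$\Rightarrow$(ii) is Dadarlat's theorem. The converse follows from our main construction.

\begin{theorem}\label{thm:2}
For every odd $d\geq3$ there is a finitely generated, residually finite, elementary amenable, matricially stable group $G_d$ such that
\[H_*(G_d,\Q)\cong H_*(S^d,\Q).\]
Moreover, $G_d$ contains every finitely generated virtually abelian group.
\end{theorem}

The closest earlier results that we know concern weak matricial stability, where one may add a representation before perturbing. Dadarlat \cite[Thm.~1.5]{Dad} characterized this property for amenable groups with finitely generated K-theory. Willett \cite{Wil} proved a version of it for the fundamental groups of aspherical rational homology $3$-spheres. In Theorem~\ref{thm:2} no summand is added.

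Odd classes do become obstructions when the approximate representations depend on a parameter. Call $G$ \emph{path stable} if the definition of matricial stability holds with the unitary group of $C([0,1],M_{k_n})$ in place of $U(k_n)$. For this notion Dadarlat's theorem extends to the whole range of degrees.

\begin{theorem}\label{thm:3}
Let $G$ be an MF-group that admits a $\gamma$-element. If $H^k(G,\Q)\neq0$ for some $k\geq2$, then $G$ is not path stable.
\end{theorem}

The group $G_d$ is an extension of a group $H=L\rtimes D_\infty$ by a direct sum of finite alternating groups. Here $L$ is an increasing union of crystallographic groups with the rational homology of $S^d$. The group $H$ has so few traces that each of its asymptotic homomorphisms splits into a representation of $D_\infty$ and a part with faithful trace. The class of degree $d$ contributes only to $K_1(C^*(H))$, which matrix algebras do not detect. A uniqueness theorem of Hua and White \cite{HW} then shows that the second part factors approximately through virtually cyclic quotients of $G_d$. Their theorem builds on work of Dadarlat and Eilers \cite{DE}, Lin \cite{Lin} and Schafhauser \cite{Sch}.

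Several other ideas are borrowed. The tower defining $L$ imitates Hall's universal locally finite group \cite{Hall}. The passage from $H$ to $G_d$ is B.~H.~Neumann's construction \cite{Neu}. It was used for permutation stability by Levit and Lubotzky \cite{LL} and for Hilbert--Schmidt stability by Dogon, Levit and Vigdorovich \cite{DLV}. Proposition~\ref{prop:local} is an operator norm form of Bradford's local stability \cite{Bra}. The computation of traces uses a familiar vanishing argument from character rigidity, see \cite{Bek}. Our construction does not decide what happens for finitely presented groups or for torsion free groups.

In Section~\ref{sec:ex} we deduce Theorem~\ref{thm:1} from Theorem~\ref{thm:2}. Section~\ref{sec:wr} treats wreath products. In Sections~\ref{sec:H} and~\ref{sec:K} we construct $H$ and study its traces and its K-theory. Theorem~\ref{thm:2} is proved in Section~\ref{sec:st} and Theorem~\ref{thm:3} in Section~\ref{sec:af}.

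\section{Examples}\label{sec:ex}

\noindent\emph{Proof of Theorem~\ref{thm:1}.}
Assume (ii). Put $G_1=\Z$, and let $G$ be the free product of $b_d$ copies of $G_d$ for each odd $d$. Its rational homology in positive degrees is the direct sum of that of the factors. It is residually finite \cite{Gru}, hence MF. It has Haagerup's property \cite{CCJJV}, hence a $\gamma$-element \cite{HK}. It is finitely generated if there are finitely many factors.

Given an asymptotic homomorphism of $G$, perturb it to representations on each of the first $m$ factors and let the other factors act trivially. Letting $m$ grow slowly with $n$ shows that $G$ is matricially stable.\qed

\begin{corollary}
Let $d,e\geq3$ be odd. Then $G_d$ is matricially stable but not path stable, and neither $G_d\times\Z$ nor $G_d\times G_e$ is matricially stable.
\end{corollary}
\begin{proof}
The first assertion follows from Theorems~\ref{thm:2} and~\ref{thm:3}. The two products are amenable and residually finite, and they have nonzero rational cohomology in degrees $d+1$ and $d+e$ respectively. So \cite[Thm.~1.1]{Dad} applies.
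\end{proof}

\section{Wreath products}\label{sec:wr}

Fix an odd integer $d\geq3$. Let $P$ be the group of diagonal $d\times d$ matrices with entries $\pm1$ and determinant $1$, and put $W=\Z^d\rtimes P$. Then $H_*(W,\Q)=(\bigwedge^*\Q^d)_P\cong H_*(S^d,\Q)$. Let $\epsilon_i\in P$ change the signs in positions $i$ and $i+1$ modulo $d$. The $2d$ involutions $(0,\epsilon_i)$ and $(e_i,\epsilon_i)$ generate $W$.

For a nonempty finite set $Y$ put
\[T(Y)=W^Y\rtimes\Sym(Y)=\Z^{dY}\rtimes\bigl(P^Y\rtimes\Sym(Y)\bigr).\]
This is the automorphism group of the free right $W$-set $Y\times W$. It is generated by at most $2d+3$ involutions, since three involutions generate a symmetric group. It acts on $Y$ through the retraction $r:T(Y)\to\Sym(Y)$.

For $g\in T(Y)$ and $\sigma\in\Sym(Z)$, the product action defines an element $g\otimes\sigma\in T(Y\times Z)$. Conjugation by $g\otimes1$ takes a permutation of the fibre $\{y\}\times Z$ to the same permutation of $\{gy\}\times Z$.

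Let $T'(Y)$ be the kernel of the homomorphism
\[T(Y)\to W/[W,W]\times\{\pm1\},\qquad ((w_y),\sigma)\mapsto\Bigl(\prod_y w_y,\ \operatorname{sgn}\sigma\Bigr),\]
whose target has exponent two. Suppose that $|Y|\geq5$. Then $T'(Y)$ is generated by $\Alt(Y)$ and the elements $w_{y,y'}\in W^Y$ with entries $w$ at $y$, $w^{-1}$ at $y'$, and $1$ elsewhere. If $v\in W^Y$ has entry $w$ at $y$ and entry $1$ at three other points $y',y'',y'''$, then
\begin{equation}\label{eq:comm}
v\sigma v^{-1}\sigma^{-1}=w_{y,y'}\quad\text{for }\sigma=(y\,y')(y''\,y''').
\end{equation}
Hence $T'(Y)$ is perfect and is normally generated by any $3$-cycle.

A homomorphism $\Lambda\to T(Y)$ will be called \emph{free} if every finite subgroup of $\Lambda$ acts freely on $Y$.

\begin{lemma}\label{lem:free}
Let $F$ be a finite group. Any two free homomorphisms $F\to T(Y)$ are conjugate. The centralizer of the image of such a homomorphism has the rational homology of $S^d$. In particular, so does $T(Y)$.
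\end{lemma}
\begin{proof}
A free homomorphism makes $Y\times W$ a free $(F\times W)$-set with $m=|Y|/|F|$ orbits. This proves the first assertion and identifies the centralizer with $(F\times W)^m\rtimes\Sym(m)$. The rational homology of this group is the $m$-th graded symmetric power of $H_*(W,\Q)$. Since $d$ is odd, this is $\Q$ in degrees $0$ and $d$ and vanishes otherwise.
\end{proof}

The groups in Sections~\ref{sec:wr}--\ref{sec:st} are amenable, so they satisfy the Baum--Connes conjecture \cite{HK}. Together with L\"uck's equivariant Chern character \cite{Luck}, this gives the following statement for an amenable group $\Lambda$. The space $K_0(C^*(\Lambda))\otimes\Q$ is spanned by the classes
\begin{equation}\label{eq:span}
m_*(\mu(y)\times x),\qquad y\in K_0(BC_\Lambda(F)),\quad x\in K_0(C^*(F)).
\end{equation}
Here $F$ runs over the finite subgroups of $\Lambda$, $C_\Lambda(F)$ is the centralizer, $\mu$ is its assembly map, and $m:C_\Lambda(F)\times F\to\Lambda$ is multiplication.

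\begin{lemma}\label{lem:K0}
Let $\Lambda$ be amenable, let $\kappa,\kappa':\Lambda\to T(Y)$ be free, and let $\chi:\Lambda\to\Z/2$ be a homomorphism. Then $(\kappa,\chi)$ and $(\kappa',\chi)$ induce the same map
\[K_0(C^*(\Lambda))\otimes\Q\to K_0(C^*(T(Y)\times\Z/2))\otimes\Q.\]
\end{lemma}
\begin{proof}
Consider a class \eqref{eq:span}, and let $C$ be the centralizer of $(\kappa,\chi)(F)$ in $T(Y)\times\Z/2$. By Lemma~\ref{lem:free}, $K_0(BC)\otimes\Q$ is spanned by the class of a point. So $y$ is mapped to $n$ times this class, where $n$ is the image of $y$ in $K_0(\mathrm{point})=\Z$. By naturality of $\mu$, the class \eqref{eq:span} is mapped to $n\,((\kappa,\chi)|_F)_*(x)$. The same holds for $\kappa'$, and $\kappa|_F$ is conjugate to $\kappa'|_F$.
\end{proof}

Write $T(Y)^{(j)}=\frac1j\Z^{dY}\rtimes(P^Y\rtimes\Sym(Y))$. It contains $T(Y)$ with index $j^{d|Y|}$.

\begin{lemma}\label{lem:torsion}
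For every $Y$ and every $q\geq1$ there is $j$ such that the map
\[K_*(C^*(T(Y)))\to K_*(C^*(T(Y)^{(j)}))\]
kills all torsion elements and sends every class in $K_1$ to a multiple of $q$.
\end{lemma}
\begin{proof}
Put $V=\Q^{dY}$ and $\Gamma=P^Y\rtimes\Sym(Y)$. The group $K_*(C^*(T(Y)))$ is finitely generated and $V\rtimes\Gamma=\bigcup_jT(Y)^{(j)}$. So it suffices to show that $K_0(C^*(V\rtimes\Gamma))$ is torsion free and $K_1(C^*(V\rtimes\Gamma))$ is a $\Q$-vector space.

These groups are the equivariant K-homology $K^\Gamma_*(X)$ of $X=V\backslash\underline{E}(V\rtimes\Gamma)$. For $F\leq\Gamma$ we have $H^1(F,V)=0$, so $X^F$ is a $K(V^F,1)$. Its reduced integral homology is therefore a $\Q$-vector space.

Choose $x_0\in X^\Gamma$. The Bredon chain complex of $(X,x_0)$ consists of projective modules over the orbit category, and multiplication by any nonzero integer is a quasi-isomorphism of it, hence a homotopy equivalence. So its homology with any coefficients is uniquely divisible. By the equivariant Atiyah--Hirzebruch spectral sequence, so is $K_*^\Gamma(X,x_0)$. Finally, $K_*^\Gamma(X)=K_*(C^*(\Gamma))\oplus K_*^\Gamma(X,x_0)$.
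\end{proof}

The remaining two results of this section will give finite generation.

\begin{lemma}\label{lem:cubic}
Let $|\Omega|=6t$, where $t\geq2$ and $5t-1$ is prime. Let $x\in\Sym(\Omega)$ have order three and no fixed points. Then there is an involution $c\in\Sym(\Omega)$ without fixed points such that $\langle x,cxc\rangle\supseteq\Alt(\Omega)$.
\end{lemma}
\begin{proof}
Take a plane tree with $t-1$ trivalent vertices and $t+1$ leaves, and attach a small loop at each leaf. This gives a connected trivalent plane graph with $6t$ half-edges. Identify these with $\Omega$ so that $x$ rotates the half-edges around each vertex, and let $c$ exchange the two halves of each edge.

The cycles of $xc$ correspond to the faces, so $xc$ is a $(5t-1)$-cycle with $t+1$ fixed points. The group $\langle x,c\rangle$ is transitive, and it is primitive because the prime $5t-1$ exceeds $|\Omega|/2$. Since $5t-1\leq|\Omega|-3$, it contains $\Alt(\Omega)$ by Jordan's theorem \cite[Thm.~3.3E]{DM}. Hence so does its nontrivial normal subgroup $\langle x,cxc\rangle$.
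\end{proof}

Suppose now that $Y=Y^-\times M$, where $|M|\geq6$ is even, and put
\[A=T(Y^-)\otimes1\subset T'(Y).\]
Let $\nu\geq3$ be odd, and let $g\mapsto\bar g$ be the quotient map of $T(Y)$ onto the finite group $Q=T(Y)/\nu\Z^{dY}$. For a nonempty finite set $R$, put $Z=Q\times R$ and let $\rho(g)\in\Sym(Z)$ be left translation by $\bar g$ in the first coordinate. Then
\[\iota:T(Y)\to T(Y\times Z),\qquad\iota(g)=g\otimes\rho(g),\]
is injective. It is free because $\nu\Z^{dY}$ is torsion free.

\begin{proposition}\label{prop:gen}
For every $N\geq1$ there are a set $R$, with $|R|$ divisible by $N$, and an involution $c\in\Alt(Y\times Z)$ such that:
\begin{itemize}
\item[(i)] for each $g\in A$, $c$ commutes with $\iota(g)$, and $\iota(g)c$ fixes no point of $Y\times Z$;
\item[(ii)] $\iota(T'(Y))$ and $c\,\iota(T'(Y))\,c$ generate $T'(Y\times Z)$.
\end{itemize}
\end{proposition}
\begin{proof}
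Let $x\in\Alt(Y)$ act by a $3$-cycle on $M$ and trivially on $Y^-$. Then $x$ commutes with $A$, it normally generates $T'(Y)$, and $\bar x\notin\bar A$. So there is a set $X\subset Q$ of representatives for $\bar A\backslash Q$ with $\bar xX=X$. Identify $Q$ with $\bar A\times X$ by multiplication. Then
\[Y\times Z=\Sigma\times\Omega,\qquad\Sigma=Y^-\times\bar A,\qquad\Omega=M\times X\times R.\]
In these coordinates $\iota(A)\subset T(\Sigma)\otimes1$, and $\iota(x)=1\otimes x'$, where $x'\in\Sym(\Omega)$ has order three and no fixed points.

By Dirichlet's theorem we can choose $|R|$ divisible by $6N$ so that $|\Omega|=6t$ with $5t-1$ prime. Let $c'$ be given by Lemma~\ref{lem:cubic} for $x'$, and put $c=1\otimes c'$. This permutation is even because $|\bar A|$ is even, and (i) is clear.

Let $D$ be the group generated in (ii). It contains $1\otimes\Alt(\Omega)$. It lies in $T'(Y\times Z)$ because $T'(Y)$ is perfect. We prove the reverse inclusion in three steps.

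\emph{Step 1.} For $S\subset Y\times Q$ and $\sigma\in\Alt(R)$, let $\sigma_S$ act as $\sigma$ on $\{p\}\times R$ for each $p\in S$, and trivially elsewhere. Call $S$ \emph{good} if $\sigma_S\in D$ for all $\sigma$. We claim that singletons are good.

The sets $(Y^-\times\{m\})\times\bar A\xi$, for $m\in M$ and $\xi\in X$, are good and partition $Y\times Q$. Translates of good sets under $T'(Y)$ are good. Intersections of good sets are good, since $[\sigma_S,\sigma'_{S'}]=[\sigma,\sigma']_{S\cap S'}$ and $\Alt(R)$ is perfect. So it suffices to show that two distinct points $(y,q)$ and $(y',q')$ can be moved into different parts of the partition by some $g\in T'(Y)$.

If $y\neq y'$, this follows from the double transitivity of $\Alt(Y)$. If $q\neq q'$ and there is no such $g$, then $\bar gq'q^{-1}\bar g^{-1}\in\bar A$ for all $g\in T'(Y)$. Then $q'q^{-1}$ commutes with every $\bar g^{-1}\bar x\bar g$, hence with the image of $T'(Y)$ in $Q$. An element of $Q$ that commutes with $\Alt(Y)$ and with all $w_{y,y'}$ is a constant function from $Y$ to the center of $(\Z/\nu)^d\rtimes P$. This center is trivial because $\nu\geq3$ is odd. So $q=q'$, a contradiction.

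\emph{Step 2.} Call $\Delta\subset Y\times Z$ \emph{full} if $|\Delta|\geq3$ and $\Alt(\Delta)\subset D$. The union of two intersecting full sets is full. We claim that each fibre $\{y\}\times Z$ is full.

By Step 1 the sets $\{(y,q)\}\times R$ are full. Conjugating by $1\otimes\Alt(\Omega)$ shows that $\{s\}\times\Omega$ is full for each $s\in\Sigma$. In particular $\{y\}\times\alpha X\times R$ is full for all $y\in Y$ and $\alpha\in\bar A$. Conjugating by $\iota(T'(Y))$ shows that $\{y\}\times\bar gX\times R$ is full for all $y\in Y$ and $g\in T'(Y)$.

Fix $y$, and call two elements of $Q$ \emph{linked} if they are joined by a chain of intersecting sets of the form $\bar gX$. Let $q\in Q$ and $g\in T'(Y)$, and choose $\alpha\in\bar A$ with $\bar g^{-1}q\in\alpha X$. Since $\bar x\alpha X=\alpha X$, both $q$ and $\bar g\bar x\bar g^{-1}q$ lie in $\bar g\alpha X$. As the conjugates of $x$ generate $T'(Y)$, it follows that $q$ is linked to $\bar gq$ for every $g\in T'(Y)$. Because $Q=\bar AX$ and $A\subset T'(Y)$, any two elements of $Q$ are linked. This proves the claim.

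\emph{Step 3.} For $g\in T'(Y)$ the permutation $\rho(g)$ is even. So $1\otimes\rho(g)\in D$ by Step 2, and hence $g\otimes1\in D$. A full set $\{s\}\times\Omega$ meets two different fibres, so the union of these two fibres is full. Conjugating by $\Alt(Y)\otimes1$ shows that the union of any two fibres is full. Hence $\Alt(Y\times Z)\subset D$. Now \eqref{eq:comm}, applied to $v=w_{y,y'}\otimes1\in D$, yields the remaining generators of $T'(Y\times Z)$.
\end{proof}

\section{An amenable group with few traces}\label{sec:H}

We construct sets $Y_n=Y_n^-\times M_n$ recursively, and write
\[T_n=T(Y_n),\qquad T_n'=T'(Y_n),\qquad A_n=T(Y_n^-)\otimes1,\]
and $r_n:T_n\to\Sym(Y_n)$ for the retraction. Let $Y_1^-$ be a point and $|M_1|=6$.

Given $Y_n$, choose $j_n$ by Lemma~\ref{lem:torsion} with $q=n!$. Apply Proposition~\ref{prop:gen} with $\nu=2n+1$ and $N=2^{n+2}j_n^{d|Y_n|}$. This gives a finite group $Q_n$, a set $R_n$ and an involution, which we call $c_{n+1}$. Write $R_n=R_n'\times M_{n+1}$ with $|R_n'|=j_n^{d|Y_n|}$, and put $Y_{n+1}^-=Y_n\times Q_n\times R_n'$. We identify $T_n$ with its image under $\iota$, so that
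\[T_n\subset A_{n+1}\subset T'_{n+1}\subset T_{n+1},\]
and the inclusion $T_n\to T_{n+1}$ is free. Put $L=\bigcup_nT_n$. This is a strictly increasing union, so $L$ is not finitely generated.

\begin{lemma}\label{lem:L}
\leavevmode
\begin{itemize}
\item[(i)] The inclusion $T_n\to A_{n+1}$ extends to a homomorphism $T_n^{(j_n)}\to A_{n+1}$.
\item[(ii)] If $g\in L\setminus\{1\}$, then $r_n(g)\neq1$ for all large $n$.
\item[(iii)] The involutions of $L$ are all conjugate, and they generate $L$. Every finite subset of $L$ is centralized by elementary abelian $2$-subgroups of arbitrarily large order. The group $L$ has no proper subgroup of finite index.
\item[(iv)] $L$ has the rational homology of $S^d$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $K=(2n+1)\Z^{dY_n}$.

(i) The group $T_n^{(j_n)}$ acts on the free right $W$-set $T_n^{(j_n)}\times_K(Y_n\times W)$. It is the union of $|R_n'|$ cosets $T_nv$, where $v$ is a translation and hence centralizes $K$. So the restriction of the action to $T_n$ consists of $|R_n'|$ copies of $T_n\times_K(Y_n\times W)\cong Q_n\times Y_n\times W$, with the diagonal action. This is the given action of $T_n$ on $Y_{n+1}^-\times W$.

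(ii) Let $g\in T_n$. If $r_n(g)\neq1$, then $r_{n+1}(g)\neq1$. If $r_{n+1}(g)=1$, then $g\in K$, and its image $g\otimes1$ is a translation with the same entries. If this happens for all large $n$, these entries are divisible by all large odd numbers, so $g=1$.

(iii) Two involutions of $T_n$ are conjugate in $T_{n+1}$ by Lemma~\ref{lem:free}. The group $1\otimes\Sym(M_{n+1})$ centralizes $T_n$ and contains an elementary abelian $2$-group of order $2^{|M_{n+1}|/2}$. It follows that a homomorphism from $L$ to a finite group kills some involution, hence all involutions, hence $L$.

(iv) Restricted to the lattice, $H^d(T_n,\Q)$ is spanned by the form $\sum_{y\in Y_n}\det_y$. On $K$ the inclusion is $g\mapsto g\otimes1$. So it pulls the form of $T_{n+1}$ back to $|Q_n||R_n|$ times the form of $T_n$. By Lemma~\ref{lem:free}, all the inclusions are therefore rational homology isomorphisms.
\end{proof}

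Define $s_0=s_1=1$ and $s_{n+1}=s_{n-1}c_{n+1}$ for $n\geq1$. Since $c_{n+2}$ centralizes $A_{n+1}\supset T_n$, we have $s_n\in T_n'$ and $s_n^2=1$, and conjugation by $s_{n+2}$ agrees with conjugation by $s_n$ on $T_n$. So there is an action of $D_\infty=\langle a,b\mid a^2,b^2\rangle$ on $L$ in which $a$ acts on $T_n$ as conjugation by $s_n$ for even $n$, and $b$ does so for odd $n$. Put
\[H=L\rtimes D_\infty,\]
and write $h\mapsto\dot h$ for the quotient map onto $D_\infty$. The group $H$ is elementary amenable.

Since $s_{n+1}=c_{n+1}s_{n-1}$ and $s_{n-1}\in T'_n$, Proposition~\ref{prop:gen} gives
\begin{equation}\label{eq:gen}
T'_{n+1}=\langle T'_n,\ s_{n+1}T'_ns_{n+1}\rangle.
\end{equation}
Hence $H$ is generated by $T_1'$, $a$ and $b$, and so it is finitely generated. The group $D_\infty$ is rationally acyclic. It acts trivially on $H_*(L,\Q)$ because $a$ and $b$ are locally inner. Therefore
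\begin{equation}\label{eq:homH}
H_*(H,\Q)\cong H_*(S^d,\Q).
\end{equation}

Let $\tau_H$ denote the canonical trace of $C^*(H)=C^*_r(H)$.

\begin{proposition}\label{prop:traces}
Every tracial state $\tau$ of $C^*(H)$ has the form
\[\tau(h)=t\,\tau_H(h)+(1-t)\,\tau_0(\dot h),\qquad h\in H,\]
where $t\in[0,1]$ and $\tau_0$ is a tracial state of $C^*(D_\infty)$.
\end{proposition}
\begin{proof}
Let $\pi$ be the GNS representation of $\tau$, and let $1-t$ be the common value of $\tau$ on the involutions of $L$. For a finite elementary abelian $2$-group $V\subset L$, the projection $e_V=|V|^{-1}\sum_{v\in V}\pi(v)$ has trace $1-t+t/|V|$. Hence $\|e_V-e_{V'}\|_2^2\leq2/|V|$ whenever $V\subset V'$.

Any two such groups $V_1,V_2$ commute with an arbitrarily large third one $V_3$. Comparing along the chain $V_1\subset V_1V_3\supset V_3\subset V_2V_3\supset V_2$, we see that $e_V$ converges in $2$-norm as $|V|\to\infty$. The limit is a projection $z\in\pi(H)''$ of trace $1-t$. It is central, because $H$ permutes the groups $V$. Every involution of $L$ lies in arbitrarily large groups $V$, so $\pi(g)z=z$ for all $g\in L$.

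The trace $\tau'=\tau((1-z)\,\cdot\,)$ has mass $t$ and vanishes on the involutions of $L$. It remains to show that $\tau'(h)=0$ for all $h\neq1$. If $h$ has conjugates $h_1,\dots,h_N$ with $\tau'(h_i^{-1}h_j)=0$ for $i\neq j$, then Bessel's inequality gives $N|\tau'(h)|^2\leq t^2$. So it suffices to find such families with $N$ arbitrarily large.

Let first $h\in L\setminus\{1\}$. For large $n$, the element $h$ lies in $A_n$ and moves a point $y\in Y_n^-$. Let $V_0\subset\Sym(M_n)$ be an elementary abelian $2$-group. Then $h$ normalizes $V=V_0^{Y_n^-}\subset\Sym(Y_n)$. The conjugates of $h$ by the copy of $V_0$ at $y$ are $|V_0|$ distinct elements of $hV$. This gives the required families. Thus $\tau'$ vanishes on $L\setminus\{1\}$, and $L$ has trivial center.

Let now $h\notin L$. It is enough to show that $h$ has infinitely many $L$-conjugates. Otherwise $h$ centralizes $L$, by Lemma~\ref{lem:L}(iii). Then the normal subgroup $C_H(L)$ has nontrivial image in $D_\infty$, and this image has finite index. So $L\times C_H(L)$ has finite index in $H$ and is finitely generated. This is impossible, since $L$ is not finitely generated.
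\end{proof}

\section{K-theory and approximate endomorphisms}\label{sec:K}

Put $u_m=s_ma$ for even $m$ and $u_m=s_mb$ for odd $m$. Then $u_m$ is an involution which centralizes $T_m$, and $u_m=c_{m+2}u_{m+2}$. Let
\[\Lambda_m=T_m\times\langle u_m\rangle\subset H,\]
so that $\Lambda_m\subset\Lambda_{m+2}$. The groups $L_a=\langle L,a\rangle$ and $L_b=\langle L,b\rangle$ are the unions of the $\Lambda_m$ over even and odd $m$ respectively, and $H=L_a*_LL_b$.

\begin{proposition}\label{prop:KH}
The group $K_0(C^*(H))$ is generated by the images of the groups $K_0(C^*(\Lambda_m))$, and $K_1(C^*(H))$ is torsion free.
\end{proposition}
\begin{proof}
Abbreviate $K_*(C^*(\Gamma))$ to $K_*[\Gamma]$. By Lemma~\ref{lem:L}(i), the inclusion $T_m\to T_{m+1}$ factors through $T_m^{(j_m)}$. Since $u_m=c_{m+2}u_{m+2}$ centralizes $A_{m+1}$, the inclusion $\Lambda_m\to\Lambda_{m+2}$ factors through $T_m^{(j_m)}\times\Z/2$. By the choice of $j_m$ and the continuity of K-theory, the groups $K_*[L]$, $K_*[L_a]$ and $K_*[L_b]$ are torsion free, and $K_1[L]$ is divisible. The map $K_1[L]\to K_1[L_a]$ is injective, being a limit of the split injections $K_1[T_m]\to K_1[\Lambda_m]$.

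Pimsner's sequence \cite{Pim} for the amalgam $H$ contains the exact sequence
\begin{multline*}
K_0[L_a]\oplus K_0[L_b]\to K_0[H]\to K_1[L]\\
\to K_1[L_a]\oplus K_1[L_b]\to K_1[H]\to K_0[L].
\end{multline*}
The third map is injective, so the first is surjective. The cokernel of the third map is the quotient of a torsion free group by a divisible subgroup, so it is torsion free. Hence $K_1[H]$ is torsion free.
\end{proof}

For $n\geq1$, let $\zeta\mapsto\zeta_n$ be the homomorphism $D_\infty\to T'_n$ which sends $a$ to $s_m$ for the even $m\in\{n-1,n\}$, and $b$ to $s_m$ for the odd one. For $g\in L$ and $\zeta\in D_\infty$ define
\[p_n:H\to\Alt(Y_n),\qquad p_n(g\zeta)=\begin{cases}r_n(g\zeta_n)&\text{if }g\in T_n',\\1&\text{otherwise.}\end{cases}\]
For fixed $g$ and $\zeta$ we have $\zeta g\zeta^{-1}=\zeta_ng\zeta_n^{-1}$ for all large $n$. So for $h,h'\in H$,
\begin{equation}\label{eq:mult}
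p_n(hh')=p_n(h)p_n(h')\quad\text{for all large }n.
\end{equation}

Both $u_n$ and $u_{n+1}$ centralize $T_n$. One of them lies in $La$ and the other in $Lb$. Sending $a$ and $b$ to these elements respectively, we extend the inclusion of $\Alt(Y_n)$ to a homomorphism
\[\eta_n:\Alt(Y_n)\times D_\infty\to H.\]
Put $\theta_n(h)=\eta_n(p_n(h),\dot h)$. These maps approximate the identity of $H$ as far as traces and $K_0$ are concerned.

\begin{proposition}\label{prop:theta}
\leavevmode
\begin{itemize}
\item[(i)] For each $h\in H$ and all large $n$, $\tau(\theta_n(h))=\tau(h)$ for every tracial state $\tau$ of $C^*(H)$.
\item[(ii)] If $n\geq m+2$, then $p_n$ and $\theta_n$ are homomorphisms on $\Lambda_m$. Moreover, $\theta_n|_{\Lambda_m}$ and the inclusion of $\Lambda_m$ induce the same map $K_0(C^*(\Lambda_m))\to K_0(C^*(H))\otimes\Q$.
\end{itemize}
\end{proposition}
\begin{proof}
(i) The elements $\theta_n(h)$ and $h$ have the same image in $D_\infty$, and $\theta_n(1)=1$. If $h\neq1$, then $\theta_n(h)\neq1$ for large $n$, by Lemma~\ref{lem:L}(ii). Now apply Proposition~\ref{prop:traces}.

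(ii) Let $\chi:\Lambda_m\to\Z/2$ be the projection onto the second factor. For $l\geq m+2$ with $l\equiv m \pmod 2$, the inclusion $\Lambda_m\to\Lambda_l=T_l\times\Z/2$ is $(\kappa_l,\chi)$, where
\[\kappa_l(gu_m^\epsilon)=g(s_ms_l)^\epsilon,\qquad g\in T_m,\quad\epsilon\in\{0,1\}.\]
The homomorphism $\kappa_l$ is free. Indeed, $T_{l-1}\to T_l$ is free, and $gs_ms_l=(gs_ms_{l-2})c_l$ has no fixed point by Proposition~\ref{prop:gen}(i), since $gs_ms_{l-2}\in A_{l-1}$.

Let $n'\in\{n-1,n\}$ and $n''\in\{n,n+1\}$ have the parity of $m$. On $\Lambda_m$ we have $p_n=r_n\circ\kappa_{n'}$, and $\theta_n$ is the homomorphism $(p_n,\chi):\Lambda_m\to\Lambda_{n''}$.

We check that $p_n:\Lambda_m\to T_{n''}$ is free. If $n'=n''=n$, it gives the same action on $Y_n$ as $\kappa_n$. Otherwise $\kappa_{n-1}$ is injective on finite subgroups, so it is free as a map into $T_n$. Then $p_n$ is injective on finite subgroups, so it is free as a map into $T_{n+1}$. Lemma~\ref{lem:K0}, applied to $p_n$ and $\kappa_{n''}$, completes the proof.
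\end{proof}

\section{Matricially stable groups}\label{sec:st}

A unital map $\psi:\Gamma\to U(k)$ is an \emph{$(F,\delta)$-representation} if $\|\psi(st)-\psi(s)\psi(t)\|<\delta$ for all $s,t\in F$. Matricial stability of $\Gamma$ means that for every finite $F\subset\Gamma$ and $\varepsilon>0$ there are a finite $F'\subset\Gamma$ and $\delta>0$ such that every $(F',\delta)$-representation is within $\varepsilon$ of a representation on $F$.

Fix a free ultrafilter $\omega$, and let $\MM=\prod_\omega M_{k_i}$ be a norm ultraproduct of matrix algebras, with limit trace $\tau_\omega$. If $\Gamma$ is matricially stable, every homomorphism $\Gamma\to U(\MM)$ lifts to a sequence of representations. We use this for finitely generated virtually free groups and for the wallpaper group $\Z\times D_\infty$. These groups are matricially stable by \cite{ESS}, which in the second case builds on \cite{ELP}.

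Projections over $\MM$ lift to sequences of projections. Their ranks embed $K_0(\MM)$ in the ultrapower of $\Z$, so $K_0(\MM)$ is torsion free.

\begin{theorem}[Hua--White \cite{HW}]\label{thm:HW}
Let $B$ be a separable unital exact $C^*$-algebra satisfying the UCT, and let $\psi,\psi':B\to\MM$ be unital, full, nuclear $*$-homomorphisms. Suppose that $\tau_\omega\circ\psi=\tau_\omega\circ\psi'$, and that $\psi$ and $\psi'$ agree on $K_0(B)$ and on $K_0(B;\Z/n)$ for all $n\geq2$. Then $\psi$ and $\psi'$ are unitarily equivalent.
\end{theorem}

The algebra $C^*(H)$ is nuclear and satisfies the UCT \cite{Tu}. A positive element of $\MM$ with nonzero trace is full, so $\psi$ is full whenever $\tau_\omega\circ\psi$ is faithful. The next lemma reduces our problem to this case.

\begin{lemma}\label{lem:cut}
Let $\psi:H\to U(\MM)$ be a homomorphism which is nontrivial on $L$. There is a nonzero projection $e\in\MM$ commuting with $\psi(H)$ such that $(1-e)\psi$ factors through $D_\infty$, and the limit trace of $e\MM e$ pulls back to a faithful trace on $C^*(H)$.
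\end{lemma}
\begin{proof}
For an involution $f\in L$, let $\ell_i$ be the ranks of a lift of the projection $(1-\psi(f))/2$. By Lemma~\ref{lem:L}(iii), the sequence $(\ell_i)$ is independent of $f$, and $\ell_i\geq1$, along $\omega$. Put $C=2d+3$.

The group $T_n$ is generated by at most $C$ involutions. Lift their images to symmetries, and take the projections onto the sum of the $(-1)$-eigenspaces. These have rank at most $C\ell_i$. They define a projection $e^{(n)}\in\MM$ such that $\psi(x)=e^{(n)}\psi(x)e^{(n)}$ for all $x$ in the augmentation ideal $I_n$ of $C^*(T_n)$.

The kernel of $C^*(H)\to C^*(D_\infty)$ has an approximate unit in $\bigcup_nI_n$. Its convex hull contains an approximate unit which is quasicentral in $C^*(H)$ \cite{Arv}. The image of each term under $\psi$ lifts to positive contractions of rank at most $C\ell_i$. A diagonal argument now gives positive contractions $x_i\in M_{k_i}$ of rank at most $C\ell_i$ such that $x=(x_i)\in\MM$ commutes with $\psi(H)$ and
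\[x(\psi(g)-1)=\psi(g)-1,\qquad g\in L.\]

The unitaries $v=\exp(\pi\mathrm{i}x)$, $\psi(a)$ and $\psi(b)$ define a homomorphism $\Z\times D_\infty\to U(\MM)$. Lift it to representations, and let $v_i$ be the resulting lift of $v$. Let $e_i$ be the spectral projection of $v_i$ for $\{\operatorname{Re}z<0\}$. Then $e=(e_i)$ commutes with $\psi(a)$ and $\psi(b)$. Along $\omega$ we have $\|v_i-\exp(\pi\mathrm{i}x_i)\|<1$, so the range of $e_i$ meets $\ker x_i$ only in $0$. Hence $\rank e_i\leq C\ell_i$.

Let $g\in L$ and $y=\psi(g)-1$. Then $(v+1)y=0$. Since $1-e\leq\frac12(v+1)^*(v+1)$, it follows that $ey=y$. Applying this to $g^{-1}$ gives $ye=y$. So $e$ is nonzero, it commutes with $\psi(H)$, and $(1-e)\psi$ is trivial on $L$.

Let $\tau$ be the trace on $C^*(H)$ obtained from $e\psi$ and the limit trace of $e\MM e$. For an involution $f\in L$,
\[\tau(f)=1-2\lim_\omega\frac{\ell_i}{\rank e_i}\leq1-\frac2C.\]
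By Proposition~\ref{prop:traces}, $\tau\geq\frac2C\tau_H$. So $\tau$ is faithful.
\end{proof}

\begin{proposition}\label{prop:local}
Let $F\subset H$ be finite, $\varepsilon>0$ and $n_1\geq1$. There are a finite set $F'\subset H$ and $\delta>0$ with the following property. For every $(F',\delta)$-representation $\psi:H\to U(k)$ there are $n\geq n_1$ and a representation $\pi:\Alt(Y_n)\times D_\infty\to U(k)$ such that
\[\|\psi(h)-\pi(p_n(h),\dot h)\|<\varepsilon,\qquad h\in F.\]
\end{proposition}
\begin{proof}
Otherwise there is an asymptotic homomorphism $(\psi_i)$ none of whose terms has such an approximation. It defines $\psi:H\to U(\MM)$. It suffices to lift $\psi$ to a sequence of maps of the form $h\mapsto\pi_i(p_{n_i}(h),\dot h)$ with $n_i\geq n_1$.

A summand of $\psi$ which factors through $D_\infty$ lifts to representations of $D_\infty$, and these have the required form for any choice of $n_i$. By Lemma~\ref{lem:cut}, we may therefore assume that $\tau=\tau_\omega\circ\psi$ is faithful on $C^*(H)$.

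For each $n$, lift $\psi\circ\eta_n$ to representations $\pi_{n,i}$ of the virtually cyclic group $\Alt(Y_n)\times D_\infty$. Put
\[\psi_{n,i}(h)=\pi_{n,i}(p_n(h),\dot h),\]
so that $(\psi_{n,i})_i$ lifts $\psi\circ\theta_n$. Enumerate $H=\{h_1,h_2,\dots\}$. By Proposition~\ref{prop:KH}, there are projections $P_1,P_2,\dots$, each in a matrix algebra over some $C^*(\Lambda_m)$, whose classes generate $K_0(C^*(H))$. Fix projections $(P_{l,i})_i$ lifting $\psi(P_l)$.

Recall that $K_0(\MM)$ is torsion free. By Proposition~\ref{prop:theta}, there is an increasing sequence $n(j)\geq n_1$ such that for all $l\leq j$ the projection $\theta_{n(j)}(P_l)$ is defined and
\[\tau(\theta_{n(j)}(h_l))=\tau(h_l),\qquad[\psi(\theta_{n(j)}(P_l))]=[\psi(P_l)].\]
So there are decreasing sets $J_j\in\omega$ with empty intersection such that, for $i\in J_j$ and $l\leq j$,
\[|\operatorname{tr}\psi_{n(j),i}(h_l)-\tau(h_l)|<1/j,\qquad\rank\psi_{n(j),i}(P_l)=\rank P_{l,i}.\]
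Here $\operatorname{tr}$ is the normalized trace.

Put $\psi_i'=\psi_{n(j),i}$ for $i\in J_j\setminus J_{j+1}$. By \eqref{eq:mult}, these maps define a unital $*$-homomorphism $\psi':C^*(H)\to\MM$. It has the faithful trace $\tau$, and it agrees with $\psi$ on $K_0$. Since $K_1(C^*(H))$ is torsion free, the map $K_0(C^*(H))\to K_0(C^*(H);\Z/n)$ is onto for each $n$. So $\psi$ and $\psi'$ also agree on $K_0$ with coefficients. By Theorem~\ref{thm:HW} they are unitarily equivalent. Conjugating the maps $\psi'_i$ by a lift of the unitary gives the required lift of $\psi$.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm:2}.}
Define
\[G=G_d=\Bigl\{(x,h)\in\prod_{n\geq1}\Alt(Y_n)\times H:\ x_n=p_n(h)\text{ for all large }n\Bigr\}.\]
By \eqref{eq:mult} this is a group, and there is an exact sequence
\[1\to\bigoplus_n\Alt(Y_n)\to G\to H\to1.\]
The kernel is locally finite. So $G$ is elementary amenable, and it has the rational homology of $S^d$ by \eqref{eq:homH}. By Lemma~\ref{lem:L}(ii), the map $(x,h)\mapsto(x,\dot h)$ is injective, so $G$ is residually finite.

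The homomorphisms $r_m|_{T_n}$ for $m>n$ lift $T_n$ to a subgroup of $G$. Every finitely generated virtually abelian group embeds in $\Z^Y\rtimes\Sym(Y)$ for large $Y$, hence in some $T_n$, hence in $G$.

\emph{Finite generation.} Let $G^{(1)}\subset G$ be generated by the elements $((p_n(h))_n,h)$, where $h$ runs over $a$, $b$ and a finite generating set of $T_1'$. It maps onto $H$. For $m<n$, the element $s_{m+1}$ acts on $T'_m$ in the same way as one of $s_{n-1},s_n$. So \eqref{eq:gen} shows that $T_1'$, $s_{n-1}$ and $s_n$ generate $T_n'$. Hence $G^{(1)}$ maps onto each $\Alt(Y_n)$. These simple groups have strictly increasing orders, so $G^{(1)}$ maps onto each finite product of them.

Let $G^{(n)}$ be the image of $G^{(1)}$ in $\prod_{m\geq n}\Alt(Y_m)\times H$. The kernel of $G^{(n+1)}\to H$ meets each finite product $\prod_{n<m\leq l}\Alt(Y_m)$ in a normal subgroup of that product. So this kernel is a direct sum of some of the groups $\Alt(Y_m)$ with $m>n$, and it has no nontrivial homomorphism to $\Alt(Y_n)$. By Lemma~\ref{lem:L}(iii), every finite quotient of $H$ is a quotient of $D_\infty$. Therefore $\Alt(Y_n)$ is not a quotient of $G^{(n+1)}$.

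By Goursat's lemma, $G^{(n)}=\Alt(Y_n)\times G^{(n+1)}$ for every $n$. Thus $G^{(1)}$ contains $\bigoplus_n\Alt(Y_n)$, and $G^{(1)}=G$.

\emph{Matricial stability.} Let $(\varphi_i)$ be an asymptotic homomorphism of $G$, let $S\subset G$ be finite, and let $\varepsilon>0$. By a diagonal argument, it suffices to show that for large $i$ the map $\varphi_i$ is within $2\varepsilon$ of a representation on $S$.

Let $F$ be the image of $S$ in $H$. Choose $n_1$ such that $x_n=p_n(h)$ for all $(x,h)\in S$ and $n\geq n_1$. Let $F'$ and $\delta$ be given by Proposition~\ref{prop:local}. Then choose $n_0\geq n_1$ such that $p_n(hh')=p_n(h)p_n(h')$ for all $h,h'\in F'$ and $n\geq n_0$.

We have $G=E\times G^{(n_0)}$, where $E=\prod_{n<n_0}\Alt(Y_n)$. The map
\[\lambda:H\to G^{(n_0)},\qquad\lambda(h)=((p_n(h))_{n\geq n_0},h),\]
satisfies $\lambda(hh')=\lambda(h)\lambda(h')$ for $h,h'\in F'$. Each $(x,h)\in S$ equals $(x_E,\lambda(h))$, where $x_E=(x_n)_{n<n_0}$.

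Since $E$ is finite, we may perturb $\varphi_i$ so that it restricts to a representation of $E$. Averaging over $E$ and taking polar decompositions, we may further assume that
\[\varphi_i=\bigoplus_{\sigma\in\widehat E}\sigma\otimes\varphi_{\sigma,i},\]
where each $(\varphi_{\sigma,i})_i$ is an asymptotic homomorphism of $G^{(n_0)}$. For large $i$, each nonzero $\varphi_{\sigma,i}\circ\lambda$ is an $(F',\delta)$-representation of $H$. Let $n(\sigma)\geq n_1$ and $\pi_\sigma$ be given for it by Proposition~\ref{prop:local}. Then
\[(x,h)\mapsto\bigoplus_{\sigma}\sigma(x_E)\otimes\pi_\sigma(x_{n(\sigma)},\dot h)\]
is a representation of $G$. For $(x,h)\in S$ we have $x_{n(\sigma)}=p_{n(\sigma)}(h)$, so this representation is within $\varepsilon$ of the perturbed map $\varphi_i$ on $S$.\qed

\section{Almost flat K-theory and paths}\label{sec:af}

Let $X\subset B\Gamma$ be a finite connected subcomplex. The flat bundle over $X$ with fibre $C^*(\Gamma)$ is represented by a projection $P_X$ over $C(X)\otimes\C[\Gamma]$, built from a finite cocycle with values in $\Gamma$. A sufficiently multiplicative map $\varphi:\Gamma\to U(k)$ takes $P_X$ to an approximate projection, and so defines a class $\varphi_\sharp(P_X)\in K^0(X)$. This class does not change under small perturbations of $\varphi$.

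Suppose that $\Gamma$ is maximally almost periodic and admits a $\gamma$-element. Dadarlat \cite[Thm.~4.6 and the proof of Thm.~1.2]{Dad} showed that for each class in $RK^0(B\Gamma;\Q)$ there are two asymptotic homomorphisms such that, for all large $n$, the restriction of the class to $X$ is a rational combination of the two associated classes. We use the following consequence.

\begin{proposition}[Dadarlat]\label{prop:Dad}
Let $\Gamma$ be as above, and let $z\in H_{2j}(X,\Q)$, $j\geq1$, have nonzero image in $H_{2j}(\Gamma,\Q)$. Then there is an asymptotic homomorphism $(\varphi_n)$ of $\Gamma$ with $\langle\ch_j\varphi_{n\sharp}(P_X),z\rangle\neq0$ for all $n$.
\end{proposition}

\noindent\emph{Proof of Theorem~\ref{thm:3}.}
Suppose that $G$ is path stable. Constant paths show that $G$ is matricially stable. Being MF, it is then maximally almost periodic. By \cite[Thm.~1.1]{Dad}, $k=2j-1$ with $j\geq2$. Choose a finite connected $X\subset BG$ and a class $z\in H_k(X,\Q)$ with nonzero image in $H_k(G,\Q)$.

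The group $G\times\Z$ is maximally almost periodic, and it admits a $\gamma$-element, obtained from those of $G$ and $\Z$ by exterior product. Apply Proposition~\ref{prop:Dad} to the class $z\times[\T]$ on $X\times\T$. After a small perturbation, the resulting maps $\varphi_n$ restrict to representations of $\Z$.

We may take $P_{X\times\T}=P_X\otimes P_\T$. Then $e_n=\varphi_n(P_\T)$ is a projection of rank $k_n$ over $C(\T)$ which asymptotically commutes with $\varphi_n(G)$. Complex vector bundles over $\T$ are trivial. So compressing by $e_n$ and taking polar decompositions gives an asymptotic homomorphism $\Phi_n:G\to U(C(\T,M_{k_n}))$. For large $n$ we have $\Phi_{n\sharp}(P_X)=\varphi_{n\sharp}(P_{X\times\T})$, and hence
\begin{equation}\label{eq:loop}
\langle\ch_j\Phi_{n\sharp}(P_X),z\times[\T]\rangle\neq0.
\end{equation}

Let $\Pi=\pi_1(X)$. Choose a finite generating set of $\Pi$ which contains the values of the cocycle defining $P_X$, and use it to metrize $\Hom(\Pi,U(k_n))$. This space is compact and semialgebraic. So it is covered by finitely many path connected subsets of diameter less than $1/n$, say by $N_n$ of them.

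Traverse the loop $\Phi_n$ a total of $N_n$ times. By path stability, the resulting paths are uniformly close to paths of representations of $G$, which we pull back to $\Pi$. Two of the $N_n+1$ representations reached after a whole number of turns lie in the same small subset. Joining them there, we obtain a loop $\rho_n$ in $\Hom(\Pi,U(k_n))$ which is uniformly close to a reparametrized nonzero multiple of $\Phi_n$. By \eqref{eq:loop}, for large $n$ the bundle $E_n$ over $X\times\T$ defined by $\rho_n$ has $\ch_j(E_n)\neq0$.

This is impossible, by an argument of Baird and Ramras \cite{BR}. Up to homotopy, we may take $X$ to be a compact manifold with boundary. We may also take $\rho_n$ to be smooth, since a loop in a semialgebraic set is homotopic to a semialgebraic loop, and this has a smooth reparametrization. Then $E_n$ has a connection which is flat on each slice $X\times\{t\}$. Its curvature is divisible by $dt$ and so has square zero. Hence $\ch_j(E_n)=0$, because $j\geq2$.\qed

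\begin{thebibliography}{99}

\bibitem{Arv} W.~Arveson, Notes on extensions of $C^*$-algebras, \emph{Duke Math. J.} 44 (1977).

\bibitem{BLSW} U.~Bader, A.~Lubotzky, R.~Sauer and S.~Weinberger, Stability and instability of lattices in semisimple groups, arXiv:2303.08943.

\bibitem{BR} T.~Baird and D.~Ramras, Smoothing maps into algebraic sets and spaces of flat connections, \emph{Geom. Dedicata} 174 (2015).

\bibitem{Bek} B.~Bekka, Operator-algebraic superrigidity for $SL_n(\Z)$, $n\geq3$, \emph{Invent. Math.} 169 (2007).

\bibitem{Bra} H.~Bradford, Local permutation stability, arXiv:2211.15249.

\bibitem{CCJJV} P.-A.~Cherix, M.~Cowling, P.~Jolissaint, P.~Julg and A.~Valette, \emph{Groups with the Haagerup property}, Progr. Math. 197, Birkh\"auser, 2001.

\bibitem{Dad} M.~Dadarlat, Obstructions to matricial stability of discrete groups and almost flat K-theory, \emph{Adv. Math.} 384 (2021), 107722.

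\bibitem{DE} M.~Dadarlat and S.~Eilers, On the classification of nuclear $C^*$-algebras, \emph{Proc. London Math. Soc.} 85 (2002).

\bibitem{DG} M.~Dadarlat and F.~Glebe, Central extensions and almost representations, arXiv:2502.04590.

\bibitem{DM} J.~D.~Dixon and B.~Mortimer, \emph{Permutation groups}, Grad. Texts in Math. 163, Springer, 1996.

\bibitem{DLV} A.~Dogon, A.~Levit and I.~Vigdorovich, Characters of diagonal products and Hilbert--Schmidt stability, arXiv:2407.11608.

\bibitem{ELP} S.~Eilers, T.~A.~Loring and G.~K.~Pedersen, Stability of anticommutation relations: an application of noncommutative CW complexes, \emph{J. Reine Angew. Math.} 499 (1998).

\bibitem{ESS} S.~Eilers, T.~Shulman and A.~P.~W.~S{\o}rensen, $C^*$-stability of discrete groups, \emph{Adv. Math.} 373 (2020).

\bibitem{ES} D.~Enders and T.~Shulman, Almost commuting matrices, cohomology, and dimension, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 56 (2023).

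\bibitem{Gle} F.~Glebe, A constructive proof that many groups with non-torsion 2-cohomology are not matricially stable, arXiv:2204.10354.

\bibitem{Gru} K.~W.~Gruenberg, Residual properties of infinite soluble groups, \emph{Proc. London Math. Soc.} 7 (1957).

\bibitem{Hall} P.~Hall, Some constructions for locally finite groups, \emph{J. London Math. Soc.} 34 (1959).

\bibitem{HK} N.~Higson and G.~Kasparov, $E$-theory and $KK$-theory for groups which act properly and isometrically on Hilbert space, \emph{Invent. Math.} 144 (2001).

\bibitem{HW} S.~Hua and S.~White, Uniqueness for embeddings of nuclear $C^*$-algebras into type II$_1$ factors, arXiv:2601.08779.

\bibitem{Kaz} D.~Kazhdan, On $\varepsilon$-representations, \emph{Israel J. Math.} 43 (1982).

\bibitem{LL} A.~Levit and A.~Lubotzky, Uncountably many permutation stable groups, \emph{Israel J. Math.} 251 (2022).

\bibitem{Lin} H.~Lin, Homomorphisms from AH-algebras, \emph{J. Topol. Anal.} 9 (2017).

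\bibitem{Luck} W.~L\"uck, Chern characters for proper equivariant homology theories and applications to $K$- and $L$-theory, \emph{J. Reine Angew. Math.} 543 (2002), 193--234.

\bibitem{Neu} B.~H.~Neumann, Some remarks on infinite groups, \emph{J. London Math. Soc.} 12 (1937).

\bibitem{Pim} M.~V.~Pimsner, $KK$-groups of crossed products by groups acting on trees, \emph{Invent. Math.} 86 (1986).

\bibitem{Sch} C.~Schafhauser, Subalgebras of simple AF-algebras, \emph{Ann. of Math.} 192 (2020).

\bibitem{Tu} J.-L.~Tu, La conjecture de Baum--Connes pour les feuilletages moyennables, \emph{K-Theory} 17 (1999).

\bibitem{Voi} D.~Voiculescu, Asymptotically commuting finite rank unitary operators without commuting approximants, \emph{Acta Sci. Math. (Szeged)} 45 (1983), 429--431.

\bibitem{Wil} R.~Willett, Conditional representation stability, classification of $*$-homomorphisms, and relative eta invariants, arXiv:2408.13350.

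\end{thebibliography}
\end{document}
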